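\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}

\title[Constant Neumann data on convex domains]{On the Laplacian eigenvalue equation with constant Neumann data on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_c$ solve $-\Delta u=cu$ in $\Omega\subset\R^n$ with $\partial u/\partial\nu=-1$ on $\partial\Omega$, and let $\mu_2$ be the second Neumann eigenvalue. First, for every convex domain whose symmetry group fixes only one point, we prove the sharp inequality
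\[
\lim_{c\to\mu_2^-}c\int_{\partial\Omega}u_c\ds\ \ge\ -\frac{d}{dt}\Big|_{t=0^+}P(\Omega_t),
\]
where $P(\Omega_t)$ is the perimeter of the inner parallel set. In the plane, equality holds only for disks and squares. It follows that on all these domains the best constant $\kappa_1$ in the Poincar\'e inequality with zero boundary mean equals $\mu_2$. Second, we extend the lower bound $\frac{n-1}{n}P^2(\Omega)/|\Omega|$, proved by Huang, Li, Li and Yao for balls, boxes and equilateral triangles, to all tangential domains with this symmetry and to ellipses. Third, we disprove their conjecture that this bound holds on all planar convex domains with $\kappa_1=\mu_2$, as well as both directions of the conjectured equality case. For $n\ge3$ the bound fails even on a centrally symmetric convex domain.
\end{abstract}

\maketitle

{\bf Key words}: Neumann Laplacian, Poincar\'e inequality, Reilly formula, convex domains

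{\bf 2020 AMS subject classification}: 35P15, 35J05, 49R05, 52A40

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with volume $|\Omega|$, perimeter $P(\Omega)$ and Neumann eigenvalues $0=\mu_1<\mu_2\le\cdots$. The best constant in the Poincar\'e inequality for functions with zero boundary mean is
\begin{equation}\label{kappa}
\kappa_1(\Omega)=\inf\Big\{\frac{\int_\Omega|\nabla v|^2\,dx}{\int_\Omega v^2\,dx}:\ v\in H^1(\Omega)\setminus\{0\},\ \int_{\partial\Omega}v\ds=0\Big\}.
\end{equation}
Nazarov and Repin \cite{NR} computed it on rectangular boxes, and it is related to the symmetry breaking in thermal insulation found by Bucur, Buttazzo and Nitsch \cite{BBN}. Huang, Li, Li and Yao \cite{HLLY} studied $\kappa_1$ through the equation
\begin{equation}\label{eq}
\begin{cases}
-\Delta u=cu&\text{in }\Omega,\\
\frac{\partial u}{\partial\nu}=-1&\text{on }\partial\Omega,
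\end{cases}
\end{equation}
which has a unique solution $u_c$ for $0<c<\mu_2$. We write
\[
\Lambda(\Omega)=\lim_{c\to\mu_2^-}c\int_{\partial\Omega}u_c\ds\in[-\infty,\infty).
\]
Their results show that $\kappa_1\le\mu_2$, with equality if and only if $\Lambda\ge0$, and that
\begin{equation}\label{iso}
\Lambda(\Omega)\ge\frac{n-1}{n}\frac{P^2(\Omega)}{|\Omega|}
\end{equation}
on balls, rectangular boxes and equilateral triangles. Their proofs use explicit solutions of \eqref{eq}. They asked whether \eqref{iso} holds whenever $\kappa_1=\mu_2$, and on numerical evidence they proposed the following.

\medskip
\noindent{\bf Conjecture A} (\cite[Conjecture 1]{HLLY}). \emph{Every planar convex domain with $\kappa_1=\mu_2$ satisfies \eqref{iso}. The equality cases are the disks and the regular polygons with at least four sides.}
\medskip

We know of no later progress on these questions. Our results fall into three groups: lower bounds for $\Lambda$, counterexamples to \eqref{iso}, and consequences for $\kappa_1$ and for the insulation problem.

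\subsection{Isoperimetric type inequalities on convex domains}

We call $\Omega$ \emph{balanced} if the isometries of $\R^n$ that preserve $\Omega$ have exactly one common fixed point. Centrally symmetric domains and regular polytopes are balanced. A planar domain is balanced if and only if it is invariant under a nontrivial rotation.

For a bounded convex domain, put $\Omega_t=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>t\}$ and
\[
M(\Omega)=\lim_{t\to0^+}\frac{P(\Omega)-P(\Omega_t)}{t}.
\]
This limit exists and is positive, see Section \ref{sec:reilly}. If $\partial\Omega$ is smooth, then $M(\Omega)=\int_{\partial\Omega}H\ds$, where $H$ is the sum of the principal curvatures. For a polygon with exterior angles $\theta_i$, we have $M(\Omega)=2\sum_i\tan(\theta_i/2)$. Our main theorem requires no regularity of the boundary.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded balanced convex domain. Then
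\begin{equation}\label{mainineq}
\Lambda(\Omega)\ge M(\Omega).
\end{equation}
Equality holds for every Cartesian product of balls, of any dimensions, whose factors all have the same $\mu_2$. If $n=2$, equality holds only for disks and squares. If $\Omega$ is a polytope, it holds only for cubes.
\end{theorem}

\begin{corollary}\label{ballmin}
Among balanced convex domains in $\R^n$ of given perimeter, or of given volume, balls are the only minimizers of $\Lambda$. In the plane, $\Lambda(\Omega)\ge2\pi$, with equality only for disks.
\end{corollary}

The Brunn--Minkowski inequality gives $M(\Omega)\le\frac{n-1}{n}P^2(\Omega)/|\Omega|$. The two quantities agree when $\Omega$ is \emph{tangential}, that is, when $\overline\Omega$ is an intersection of half-spaces that all contain and touch one ball. This leads to the following extension of the results of \cite{HLLY}.

\begin{theorem}\label{classes}
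Inequality \eqref{iso} holds in each of the following cases:
\begin{enumerate}
\item $\Omega$ is a balanced tangential domain;
\item $\Omega=a_1K\times\dots\times a_lK$, where $a_i>0$ and $K$ is an interval or a balanced tangential domain;
\item $\Omega$ is an ellipse in $\R^2$.
\end{enumerate}
Among these domains, the only planar ones that give equality are the disks and the squares.
\end{theorem}

Case (1) contains balls, rhombuses and all regular polygons and polytopes, and case (2) contains boxes. For rhombuses, ellipses and regular polygons with at least five sides, \eqref{iso} had been tested only numerically \cite[Section 8]{HLLY}. On those polygons the inequality is strict, contrary to what the computations suggested.

The proof of Theorem \ref{main} combines two known ideas. The first is the link, due to Kolesnikov and Milman \cite{KM1}, between Reilly's formula \cite{Reilly} and the second variation of volume computed by Colesanti \cite{Col}. The second is to apply the Poincar\'e inequality to the partial derivatives of a symmetric function, as in \cite{CFM,Klartag,BC,KM2}. Approximating $\Omega$ by smooth domains while keeping the Neumann data constant would lose part of the contribution of the corners: every planar domain would get the lower bound $2\pi$. We obtain the full constant $M(\Omega)$ by varying the domain and the data together (Proposition \ref{reilly}).

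\subsection{Counterexamples}

The next theorem shows that $\kappa_1=\mu_2$ does not imply \eqref{iso} in any dimension.

\begin{theorem}\label{counter}
\begin{enumerate}
\item For every $\gamma\in[0,\frac12]$ there are convex kites $\Omega\subset\R^2$, arbitrarily close to a square and different from rhombuses, such that
\[
\kappa_1=\mu_2\quad\text{and}\quad\Lambda(\Omega)=\gamma\,\frac{P^2(\Omega)}{|\Omega|}.
\]
\item For every $n\ge3$ there is a centrally symmetric convex domain in $\R^n$ on which $\kappa_1=\mu_2$ and \eqref{iso} fails.
\end{enumerate}
\end{theorem}

Thus all three assertions of Conjecture A are false. The inequality fails on the kites with $\gamma<\frac12$, and no positive constant can replace $\frac12$. Equality holds on the kites with $\gamma=\frac12$, and it fails on regular polygons with at least five sides. Since kites are tangential, the symmetry in Theorems \ref{main} and \ref{classes}(1) cannot be replaced by the condition $\kappa_1=\mu_2$. By part (2), when $n\ge3$ the quantity $M(\Omega)$ in Theorem \ref{main} cannot be replaced by the right side of \eqref{iso}. We have not been able to decide whether it can when $n=2$, see Question \ref{open}.

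\subsection{Eigenvalue comparison and thermal insulation}

In \cite{HLLY} the identity $\kappa_1=\mu_2$ is proved on three explicit families, and geometric conditions for it are asked for. Convexity together with symmetry is such a condition.

\begin{theorem}\label{poincare}
On a bounded balanced convex domain $\Omega$ we have $\kappa_1=\mu_2$, and the minimizers in \eqref{kappa} are exactly the Neumann eigenfunctions of $\mu_2$. Moreover,
\begin{equation}\label{poin}
\mu_2\int_\Omega v^2\,dx\le\int_\Omega|\nabla v|^2\,dx+\frac{\mu_2}{M(\Omega)}\Big(\int_{\partial\Omega}v\ds\Big)^2\quad\text{for all }v\in H^1(\Omega).
\end{equation}
\end{theorem}

For example, a recent preprint of Luo and Xie \cite{LX} states that the regular $N$-gon maximizes $\mu_2$ among $N$-gons of given area. Theorem \ref{poincare} transfers that statement to $\kappa_1$.

The insulation problem of \cite{BBN} is
\[
\lambda_m=\min_{v\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla v|^2\,dx+\frac1m\big(\int_{\partial\Omega}|v|\ds\big)^2}{\int_\Omega v^2\,dx}.
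\]
Let $m_0$ be defined by $\lambda_{m_0}=\kappa_1$. By \cite[Section 7]{HLLY}, for $m<m_0$ the minimizers vanish on part of $\partial\Omega$. That paper estimates $m_0$ for balls and boxes, and we obtain a general bound.

\begin{corollary}\label{insul}
If $\Omega$ is a bounded balanced convex domain, then $m_0\ge M(\Omega)/\mu_2$.
\end{corollary}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} expands $u_c$ in eigenfunctions. Section \ref{sec:reilly} proves a Reilly type inequality on arbitrary convex domains. Section \ref{sec:main} proves Theorems \ref{main} and \ref{poincare} and the two corollaries. Theorem \ref{classes} is proved in Section \ref{sec:classes}, and Theorem \ref{counter} in Section \ref{sec:counter}. Standard facts on convex bodies are taken from \cite{Sch}.

\section{Eigenfunction expansion and comparison of $\kappa_1$ and $\mu_2$}\label{sec:prelim}

In this section $\Omega$ is a bounded Lipschitz domain or an interval. Let $\{\phi_k\}$ be an orthonormal basis of Neumann eigenfunctions and put $b_k=\int_{\partial\Omega}\phi_k\ds$, so that $b_1^2=P^2(\Omega)/|\Omega|$. Testing \eqref{eq} with $\phi_k$ gives $u_c=\sum_k b_k(c-\mu_k)^{-1}\phi_k$ in $H^1(\Omega)$. Hence, for $0<c<\mu_2$,
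\begin{equation}\label{expansion}
f(c):=c\int_{\partial\Omega}u_c\ds=\frac{P^2(\Omega)}{|\Omega|}-cN(c),\qquad N(c):=\sum_{k\ge2}\frac{b_k^2}{\mu_k-c}.
\end{equation}
The boundary integral is not a multiple of the integral over $\Omega$, so some $b_k$ with $k\ge2$ is nonzero. Therefore $N$ is positive and increasing, and $f$ decreases strictly to $\Lambda$.

If $\Lambda>-\infty$, then $b_k=0$ whenever $\mu_k=\mu_2$. In that case $u_c$ converges in $H^1(\Omega)$, as $c\to\mu_2^-$, to a solution $u_*$ of \eqref{eq} with $c=\mu_2$, and $\Lambda=\mu_2\int_{\partial\Omega}u_*\ds$.

The next lemma is essentially contained in \cite[Theorem 1.4, Proposition 1.5 and Section 3]{HLLY}. We include a short proof.

\begin{lemma}\label{crit}
If $\Lambda\ge0$, then $\kappa_1=\mu_2$. If $\Lambda>0$, then \eqref{poin} holds with $\Lambda$ in place of $M(\Omega)$, and the minimizers in \eqref{kappa} are exactly the Neumann eigenfunctions of $\mu_2$.
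\end{lemma}

\begin{proof}
Let $v=\sum_k v_k\phi_k\in H^1(\Omega)$, $\beta=\int_{\partial\Omega}v\ds=\sum_k b_kv_k$ and $R_c=\sum_{k\ge2}(\mu_k-c)v_k^2$. For $0<c<\mu_2$ we have $f(c)>0$ and $b_1^2=f(c)+cN(c)$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
|b_1v_1|\le|\beta|+\sqrt{N(c)R_c}\le|b_1|\Big(\frac{\beta^2}{f(c)}+\frac{R_c}{c}\Big)^{1/2}.
\end{equation}
Since $\int_\Omega(|\nabla v|^2-cv^2)\,dx=R_c-cv_1^2$, it follows that
\[
c\int_\Omega v^2\,dx\le\int_\Omega|\nabla v|^2\,dx+\frac{c}{f(c)}\beta^2.
\]
Letting $c\to\mu_2^-$ gives $\kappa_1\ge\mu_2$, and also the asserted inequality when $\Lambda>0$. The trial function $\phi_2-b_2/P(\Omega)$ gives $\kappa_1\le\mu_2$.

Suppose that $\Lambda>0$ and that $v$ is a minimizer in \eqref{kappa}. Then $\beta=0$ and $R_{\mu_2}=\mu_2v_1^2$. The first inequality in \eqref{cs} gives $b_1^2v_1^2\le(b_1^2-\Lambda)v_1^2$ in the limit. So $v_1=0$ and $R_{\mu_2}=0$, and $v$ is an eigenfunction of $\mu_2$. Conversely, these eigenfunctions have zero boundary mean because $\Lambda$ is finite.
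\end{proof}

For products it is convenient to use
\[
\delta_\Omega(c):=\frac{cN(c)}{|\Omega|}=\frac{P^2(\Omega)}{|\Omega|^2}-\frac{f(c)}{|\Omega|}.
\]
In this notation \eqref{iso} reads $\delta_\Omega(\mu_2^-)\le\frac1nP^2(\Omega)/|\Omega|^2$.

\begin{lemma}\label{product}
If $\Omega=\Omega'\times\Omega''$ and $0<c<\mu_2(\Omega)$, then $\delta_\Omega(c)=\delta_{\Omega'}(c)+\delta_{\Omega''}(c)$. For a ball of radius $r$ in $\R^m$, $m\ge1$, we have $\delta(\mu_2^-)=m/r^2$.
\end{lemma}

\begin{proof}
The product eigenfunction $\phi_k'\phi_l''$ has zero boundary integral if $k,l\ge2$. For $k\ge2$ and $l=1$ the square of this integral is $(b_k')^2|\Omega''|$, and similarly with the factors exchanged. This gives the first claim. For $m\ge2$ the second claim is the equality in \eqref{iso} for balls \cite[Theorem 1.2]{HLLY}. For $m=1$ it follows from $u_c=\cos(\sqrt c\,x)/(\sqrt c\sin(\sqrt c\,r))$ and $\sqrt{\mu_2}\,r=\pi/2$.
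\end{proof}

\section{A Reilly type inequality on convex domains}\label{sec:reilly}

Let $\Omega$ be a bounded convex domain, and let $B$ be the unit ball, of volume $\omega_n$. We have $(1-s)\Omega_{t_0}+s\Omega_{t_1}\subset\Omega_{(1-s)t_0+st_1}$. By the Brunn--Minkowski inequality for surface area, the decreasing function $P(\Omega_t)^{1/(n-1)}$ is concave. Hence $M(\Omega)$ exists and is finite.

Since $\Omega_t+tB\subset\Omega$, Steiner's formula gives $P(\Omega)\ge P(\Omega_t)+n(n-1)W_2(\Omega_t)t$, where $W_2$ is the second quermassintegral. By the Alexandrov--Fenchel inequality,
\begin{equation}\label{AF}
M(\Omega)\ge n(n-1)W_2(\Omega)\ge n(n-1)\omega_n\Big(\frac{P(\Omega)}{n\omega_n}\Big)^{\frac{n-2}{n-1}}>0.
\end{equation}
For $n\ge3$ the second inequality is strict unless $\Omega$ is a ball.

\begin{proposition}\label{reilly}
Let $\Omega$ be a bounded convex domain and let $u\in H^1(\Omega)$ solve \eqref{eq} for some $c>0$. Then $u\in H^2(\Omega)$ and
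\[
\int_\Omega|D^2u|^2\,dx+M(\Omega)\le\int_\Omega(\Delta u)^2\,dx.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: smooth bodies.} This step is taken from \cite{KM1}. Let $K$ be a smooth convex body with support function $h_K$ and positive definite second fundamental form $\II$. Let $\psi\in C^\infty(S^{n-1})$ and $\Psi=\psi\circ\nu$. For small $|s|$, let $V(s)$ be the volume of the body with support function $h_K+s\psi$. Then (see \cite{Col,KM1})
\[
V'(0)=\int_{\partial K}\Psi\ds,\qquad
V''(0)=\int_{\partial K}\big(H\Psi^2-\II^{-1}(\nabla_T\Psi,\nabla_T\Psi)\big)\ds,
\]
where $\nabla_T$ is the tangential gradient. If $w\in C^\infty(K)$ and $\partial_\nu w=-\Psi$, Reilly's formula \cite{Reilly} states that
\begin{equation}\label{R}
\int_K\big((\Delta w)^2-|D^2w|^2\big)dx=\int_{\partial K}\big(H\Psi^2+2\nabla_Tw\cdot\nabla_T\Psi+\II(\nabla_Tw,\nabla_Tw)\big)\ds.
\end{equation}
Completing the square shows that the right side is at least $V''(0)$.

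\emph{Step 2: choice of the bodies and the data.} Fix a small $t>0$. The function $v(s)=|(1-s)\Omega+s\Omega_t|$ is a polynomial on $[0,1]$. Put $\eta=h_\Omega-h_{\Omega_t}$, and note that $\eta\ge t$ on $S^{n-1}$.

Let $x\in\partial\Omega_t$ be a point with a unique outer normal $\nu$. The ball of radius $t$ about $x$ touches $\partial\Omega$ at some point $x+t\xi$, and $h_\Omega(\xi)=x\cdot\xi+t$. Then $h_{\Omega_t}(\xi)\le x\cdot\xi$, so $\xi=\nu$ and $\eta(\nu)=t$. The first variation formula for volume now gives
\[
-v'(0)=\int_{\partial\Omega}\eta(\nu)\ds\ge tP(\Omega),\qquad
-v'(1)=\int_{\partial\Omega_t}\eta(\nu)\ds=tP(\Omega_t).
\]
By the mean value theorem and the concavity of $v^{1/n}$, there is $s_t\in(0,1)$ with
\begin{equation}\label{mvt}
\frac{v''(s_t)}{t^2}\ge\frac{P(\Omega)-P(\Omega_t)}{t},\qquad
-\frac{v'(s_t)}{t}\le\Big(\frac{|\Omega|}{|\Omega_t|}\Big)^{1-\frac1n}P(\Omega_t).
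\end{equation}

The set $(1-s_t)\overline\Omega+s_t\overline{\Omega_t}$ is a compact subset of $\Omega$ that contains $\Omega_t$. Approximate $\overline\Omega$ and $\overline{\Omega_t}$ in the Hausdorff metric by smooth, positively curved bodies $A_0$ and $A_1$, and put
\[
K=(1-s_t)A_0+s_tA_1,\qquad\psi=(h_{A_0}-h_{A_1})/t.
\]
For this pair, $V(s)$ is the volume of $(1-s')A_0+s'A_1$ with $s'=s_t-s/t$. Mixed volumes are continuous, so as the approximation improves, $V'(0)\to-v'(s_t)/t$ and $V''(0)\to v''(s_t)/t^2$. Also $\psi\to\eta/t\ge1$ uniformly.

Now let $t\to0$ and use \eqref{mvt}. We obtain smooth, positively curved bodies $K_j\subset\Omega$ converging to $\overline\Omega$, with data $\Psi_j$ and volume functions $V_j$, such that
\[
\min\Psi_j\ge1-o(1),\qquad\int_{\partial K_j}\Psi_j\ds\le P(\Omega)+o(1),\qquad V_j''(0)\ge M(\Omega)-o(1).
\]
Since $P(K_j)\to P(\Omega)$, the first two properties imply $\int_{\partial K_j}|\Psi_j-1|\ds\to0$. Surface measures are weakly continuous on convex bodies, so
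\begin{equation}\label{weak}
\int_{\partial K_j}\Psi_j\varphi\ds\to\int_{\partial\Omega}\varphi\ds\quad\text{for all }\varphi\in C(\R^n).
\end{equation}

\emph{Step 3: passage to the limit.} The function $u$ is smooth on $K_j$. Let $w_j\in C^\infty(K_j)$ be the solution with mean zero of
\[
\Delta w_j=-cu+\varepsilon_j\ \text{ in }K_j,\qquad\partial_\nu w_j=-\Psi_j\ \text{ on }\partial K_j,
\]
where the constant $\varepsilon_j$ is fixed by the compatibility condition. From $c\int_\Omega u\,dx=P(\Omega)$ and \eqref{weak} we get $\varepsilon_j\to0$. By Step 1,
\begin{equation}\label{H2}
\int_{K_j}|D^2w_j|^2\,dx\le\int_\Omega c^2u^2\,dx-M(\Omega)+o(1).
\end{equation}
The integrals $\int_{K_j}\nabla w_j\,dx=-\int_{\partial K_j}x\Psi_j\ds-\int_{K_j}x\Delta w_j\,dx$ are bounded. The Poincar\'e constant of a convex domain is controlled by its diameter \cite{PW}, so the norms $\|w_j\|_{H^2(K_j)}$ are bounded.

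Extend $w_j$, $\nabla w_j$ and $D^2w_j$ by zero to $\Omega$. Every compact subset of $\Omega$ lies in $K_j$ for large $j$. So along a subsequence these extensions converge weakly in $L^2(\Omega)$ to $w$, $\nabla w$ and $D^2w$ for some $w\in H^2(\Omega)$. By \eqref{weak},
\[
\int_\Omega\nabla w\cdot\nabla\varphi\,dx=c\int_\Omega u\varphi\,dx-\int_{\partial\Omega}\varphi\ds\quad\text{for all }\varphi\in C^\infty(\R^n).
\]
The function $u$ satisfies the same identity, so $w-u$ is constant. The proposition follows from \eqref{H2} by weak lower semicontinuity.
\end{proof}

\section{Proof of Theorem \ref{main} and its consequences}\label{sec:main}

Throughout this section $\Omega$ is a bounded balanced convex domain, with the fixed point at the origin. Put
\[
Q(v)=\int_\Omega|\nabla v|^2\,dx-\mu_2\int_\Omega v^2\,dx.
\]
If $v$ has mean zero, then $Q(v)\ge0$, with equality only when $v$ lies in the eigenspace of $\mu_2$.

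\begin{proof}[Proof of \eqref{mainineq}]
Let $u$ solve \eqref{eq} with $0<c\le\mu_2$. Testing the equation with $u$ and applying Proposition \ref{reilly}, we get
\begin{equation}\label{key}
c\int_{\partial\Omega}u\ds=\int_\Omega\big((\Delta u)^2-c|\nabla u|^2\big)dx\ge M(\Omega)+\sum_{i=1}^nQ(\partial_iu).
\end{equation}
For $c<\mu_2$, uniqueness shows that $u_c$ is invariant under the symmetries of $\Omega$. The vector $\int_\Omega\nabla u_c\,dx$ is therefore fixed by all of them, and so it is zero. Thus $Q(\partial_iu_c)\ge0$ for each $i$, and $f(c)\ge M(\Omega)$.
\end{proof}

We turn to the equality cases. First let $\Omega$ be a product of balls of dimensions $m_i$ and radii $r_i$, all with the same $\mu_2$. Then $|\Omega_t|$ is a constant multiple of $\prod_i(r_i-t)^{m_i}$, and $P(\Omega_t)=-\frac{d}{dt}|\Omega_t|$. Together with Lemma \ref{product}, this gives
\begin{equation}\label{balls}
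\frac{P(\Omega)}{|\Omega|}=\sum_i\frac{m_i}{r_i},\qquad
\frac{\Lambda(\Omega)}{|\Omega|}=\Big(\sum_i\frac{m_i}{r_i}\Big)^2-\sum_i\frac{m_i}{r_i^2}=\frac{M(\Omega)}{|\Omega|}.
\end{equation}
In particular, balls and cubes give equality in \eqref{mainineq}.

Conversely, assume that $\Lambda(\Omega)=M(\Omega)$, and write $u=u_*$ and $k=\sqrt{\mu_2}$. The derivatives of $u$ have mean zero, being limits of those of $u_c$. So \eqref{key} with $c=\mu_2$ shows that
\begin{equation}\label{rigid}
\text{every directional derivative of $u$ lies in the Neumann eigenspace of $\mu_2$.}
\end{equation}

\begin{lemma}\label{flat}
Assume \eqref{rigid}. If $\partial\Omega$ contains a relatively open piece of a hyperplane, then $\Omega$ is a right cylinder of height $\pi/k$ with base in that hyperplane.
\end{lemma}

\begin{proof}
Choose coordinates so that the piece lies in $\{x_n=0\}$ and $\{0<x_n<\ell\}$ is the smallest slab containing $\Omega$. The function $\phi=\partial_nu$ is smooth up to the piece. There it satisfies $\phi=1$ by \eqref{eq} and $\partial_n\phi=0$ by \eqref{rigid}. Uniqueness in the Cauchy problem for $\Delta+k^2$ gives $\phi=\cos kx_n$ in $\Omega$.

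The Neumann condition for $\phi$ now says that $\nu_n\sin kx_n=0$ almost everywhere on $\partial\Omega$. For $0<h<\ell$ the set $\partial\Omega\cap\{x_n=h\}$ has zero surface measure. Hence $\nu_n=0$ almost everywhere on the part of $\partial\Omega$ in the open slab. So the indicator function of $\Omega$ is independent of $x_n$ there, that is, $\Omega=\Omega'\times(0,\ell)$. The top face gives $\sin k\ell=0$. Since $k^2=\mu_2\le\pi^2/\ell^2$, we conclude that $\ell=\pi/k$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
If $\Omega$ is a polytope, Lemma \ref{flat} applies to each facet. Any two facets are then parallel or perpendicular, and $\Omega$ is a cube of side $\pi/k$. If $n=2$ and $\partial\Omega$ contains a segment, then $\Omega$ is a rectangle by the lemma, and hence a square.

It remains to treat a planar domain whose boundary contains no segment. Neumann eigenfunctions on a convex domain belong to $H^2$ \cite[Theorem 3.2.1.3]{Gri}, so $X=\nabla u\in H^2(\Omega)\subset C(\overline\Omega)$. Identify $\R^2$ with $\mathbb C$, let $\tau=i\nu$ be the unit tangent, and denote arclength derivatives by a prime. By density of smooth functions in $H^2(\Omega)$, the trace of $X$ is absolutely continuous and $X'=(D^2u)\tau$. By \eqref{rigid}, the symmetric matrix $D^2u$ annihilates $\nu$ almost everywhere on $\partial\Omega$. Therefore
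\begin{equation}\label{Xprime}
X'=(\Delta u)\tau=-\mu_2u\,\tau,
\end{equation}
and $X$ is Lipschitz on $\partial\Omega$.

Away from the countably many corners, $\nu$ is continuous and $X=(-1+ig)\nu$, where $g=X\cdot\tau=u'$. Suppose that $g\ne0$ at a point that is not a corner. Near that point $g$ has a fixed sign, so $g=\pm(|X|^2-1)^{1/2}$ and $\nu=X/(-1+ig)$ are Lipschitz. Write $\nu'=H\tau$. Differentiating $X\cdot\nu=-1$ and using \eqref{Xprime}, we get $Hg=0$. Thus $\partial\Omega$ is straight near the point, a contradiction.

Hence $g=0$, $u$ is constant on $\partial\Omega$, and $\nu=-X$. By \eqref{Xprime} the curvature is constant, so $\Omega$ is a disk.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ballmin}]
By \eqref{balls}, the positive quantity at the end of \eqref{AF} is the value of $\Lambda$ on the ball with the same perimeter as $\Omega$. So Theorem \ref{main} and \eqref{AF} show that this ball is a minimizer. Uniqueness for $n\ge3$ follows from the equality case in \eqref{AF}. For $n=2$ it follows from Theorem \ref{main}, since $\Lambda=8>2\pi$ on squares. The statement for fixed volume then follows from the isoperimetric inequality.
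\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare} and Corollary \ref{insul}]
Since $\Lambda(\Omega)\ge M(\Omega)>0$, the theorem follows from Lemma \ref{crit}. Let $m<M(\Omega)/\mu_2$ and let $v$ be a minimizer for $\lambda_m$. If $v$ has nonzero trace, \eqref{poin} gives $\lambda_m>\mu_2$. Otherwise $\lambda_m$ is at least the first Dirichlet eigenvalue, which also exceeds $\mu_2$. In both cases $\lambda_m>\kappa_1$, so $m\ne m_0$.
\end{proof}

\section{The equation \eqref{eq} on tangential domains, products and ellipses}\label{sec:classes}

We prove the three cases of Theorem \ref{classes} in turn, together with the statement on equality in the plane.

\begin{proof}[Proof of Theorem \ref{classes}(1)]
Let the inscribed ball have center $0$ and radius $r$. Then $\Omega_t=(1-t/r)\Omega$. Hence $P(\Omega)=n|\Omega|/r$ and
\[
M(\Omega)=\frac{(n-1)P(\Omega)}{r}=\frac{n-1}{n}\frac{P^2(\Omega)}{|\Omega|}.
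\]
Now Theorem \ref{main} gives both the inequality and the planar equality cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}(2)]
We may assume that $K\subset\R^m$ has inradius $1$ and that $a_1=\max_ia_i$. Then $n=lm$ and $\mu_2(\Omega)=\mu_2(K)/a_1^2$. By case (1), or by Lemma \ref{product} if $m=1$, we have $\delta_{a_iK}(c)\le m/a_i^2$ for all $c<\mu_2(a_iK)$. The function $\delta_{a_iK}(c)/c$ is increasing. So for $c<\mu_2(\Omega)$,
\[
\delta_{a_iK}(c)\le\frac{c}{\mu_2(a_iK)}\,\frac{m}{a_i^2}=\frac{cm}{\mu_2(K)}\le\frac{m}{a_1^2}.
\]
By Lemma \ref{product},
\[
\delta_\Omega(\mu_2^-)\le\frac{n}{a_1^2}\le\frac1n\Big(\sum_i\frac{m}{a_i}\Big)^2=\frac1n\frac{P^2(\Omega)}{|\Omega|^2}.
\]
This is \eqref{iso}. It is strict unless all the $a_i$ are equal, and in that case $\Omega$ falls under case (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}(3)]
Let $\Omega=\{x^2+y^2/s^2<1\}$ with $0<s<1$. The solution $u=u_*$ is smooth on $\overline\Omega$ and even in both variables. Let $g$ be its derivative along the tangent $\tau=(-\nu_2,\nu_1)$. The identity in \eqref{key} and formula \eqref{R} with $\Psi=1$ give
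\begin{equation}\label{ell1}
\Lambda(\Omega)=2\pi+\int_{\partial\Omega}Hg^2\ds+Q(u_x)+Q(u_y).
\end{equation}
Here $Q(u_x)\ge0$, and we look for a positive lower bound for $Q(u_y)$.

Let $\mu_D=(j_{1,1}')^2<3.4$ be the value of $\mu_2$ on the unit disk, and let $v$ be odd in $y$. Pulling $v$ back to the disk gives $\int_\Omega(v_x^2+s^2v_y^2)\ge\mu_D\int_\Omega v^2$. The Poincar\'e inequality on vertical chords gives $\int_\Omega v_y^2\ge\frac{\pi^2}{4s^2}\int_\Omega v^2$. Hence
\[
\int_\Omega|\nabla v|^2\ge\mu'\int_\Omega v^2,\qquad\mu':=\mu_D+\frac{\pi^2}{4}\,\frac{1-s^2}{s^2}.
\]
The Szeg\H{o}--Weinberger inequality \cite{Wein} gives $\mu_2\le\mu_D/s$, and so
\[
\mu'-\mu_2\ge\frac{1-s}{s^2}\Big(\frac{\pi^2}{4}(1+s)-\mu_Ds\Big)\ge1.53\,\frac{1-s}{s^2}.
\]
Put $\theta=1-\mu_2/\mu'>0$. Since $u_y$ is odd in $y$ and $3.4/1.53<9/4$, we obtain
\begin{equation}\label{ell2}
Q(u_y)\ge\theta\int_\Omega u_{yy}^2,\qquad\frac1\theta=1+\frac{\mu_2}{\mu'-\mu_2}\le1+\frac{9s}{4(1-s)}.
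\end{equation}

On $\partial\Omega$ we have $u_y=-\nu_2+g\nu_1$. By the divergence theorem,
\[
I:=\int_{\partial\Omega}\nu_2^2\ds=\int_{\partial\Omega}g\nu_1\nu_2\ds-\int_\Omega u_{yy}.
\]
The Cauchy--Schwarz inequality, \eqref{ell1} and \eqref{ell2} then give
\begin{equation}\label{ell3}
I^2\le\big(\Lambda(\Omega)-2\pi\big)\Big(\int_{\partial\Omega}\frac{\nu_1^2\nu_2^2}{H}\ds+\frac{|\Omega|}{\theta}\Big).
\end{equation}
Parametrize $\partial\Omega$ by $(\cos t,s\sin t)$. The speed is $\ell=(\sin^2t+s^2\cos^2t)^{1/2}$, the normal is $\nu=(s\cos t,\sin t)/\ell$, and $H=s/\ell^3$. The integral in \eqref{ell3} therefore equals $\pi s/4=|\Omega|/4$. Jensen's inequality for the probability measure $\pi^{-1}\sin^2t\,dt$ gives
\[
I=\int_0^{2\pi}\frac{\sin^2t}{\ell}\,dt\ge\frac{2\pi}{\sqrt{3+s^2}}.
\]
Since $(3+s^2)(5+4s)(1-s)\le5(3+s^2)(1-s^2)\le15$, we conclude that
\[
\Lambda(\Omega)-2\pi\ge\frac{16\pi^2(1-s)}{(3+s^2)(5+4s)|\Omega|}\ge\frac{16}{15}\,\frac{\pi^2(1-s)^2}{|\Omega|}.
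\]
On the other hand, $P^2(\Omega)\le2\pi\int_0^{2\pi}\ell^2\,dt=2\pi^2(1+s^2)$ and $|\Omega|=\pi s$. Thus
\[
\frac{P^2(\Omega)}{2|\Omega|}-2\pi\le\frac{\pi^2(1-s)^2}{|\Omega|},
\]
and \eqref{iso} holds strictly.
\end{proof}

\section{Counterexamples on cylinders and kites}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{counter}(2)]
Let $\Omega$ be the product of the unit disk and $(-r,r)^{n-2}$, where $r=\pi/(2j_{1,1}')$. All factors have the same $\mu_2$, and $r\ne1$ because $j_{1,1}'=1.841\ldots$. By Theorem \ref{poincare}, $\kappa_1=\mu_2$. By \eqref{balls},
\[
\Lambda(\Omega)-\frac{n-1}{n}\frac{P^2(\Omega)}{|\Omega|}
=|\Omega|\Big(\frac1n\Big(2+\frac{n-2}{r}\Big)^2-2-\frac{n-2}{r^2}\Big)
=-\frac{2(n-2)}{n}\Big(1-\frac1r\Big)^2|\Omega|<0.\qedhere
\]
\end{proof}

The planar examples come from a crossing of an even and an odd eigenvalue. Such a crossing was used in \cite[Section 9]{HLLY} to find sectors with $\kappa_1<\mu_2$. We show that near a suitable crossing $\Lambda$ also takes all the intermediate values.

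\begin{proof}[Proof of Theorem \ref{counter}(1)]
Let $D=\{|x|+|y|<1\}$. For $(a,\varepsilon)$ near $(1,0)$, let $\Omega_{a,\varepsilon}$ be the image of $D$ under $(x,y)\mapsto(ax,y+\varepsilon|x|)$. This is the convex kite with vertices $(0,\pm1)$ and $(\pm a,\varepsilon)$, and it is a rhombus only if $\varepsilon=0$. Pulled back to $D$, its Rayleigh quotient is
\[
\frac{\int_D\big(a^{-2}(v_x-\varepsilon\operatorname{sgn}(x)v_y)^2+v_y^2\big)}{\int_Dv^2}.
\]
The pulled back boundary measure also depends analytically on $(a,\varepsilon)$. The problem splits into functions that are odd in $x$ and functions that are even in $x$.

\emph{Step 1: the crossing.} On $D$ the eigenvalue $\mu_2=\pi^2/2$ is double, with eigenfunctions
\[
\phi^o=\sin\frac{\pi x}{2}\cos\frac{\pi y}{2},\qquad\phi^e=\cos\frac{\pi x}{2}\sin\frac{\pi y}{2}.
\]
It is simple in each parity class. So it continues to two analytic branches $\mu^o(a,\varepsilon)$ and $\mu^e(a,\varepsilon)$, which are the lowest positive eigenvalues of the two classes. The pulled back eigenfunctions, normalized to have constant $L^2(D)$ norm, are analytic with values in $H^1(D)$. At $(1,0)$,
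\[
\partial_a(\mu^e-\mu^o)=\frac{\pi^2}{2\int_D(\phi^e)^2}\int_D\Big(\cos^2\frac{\pi x}{2}\cos^2\frac{\pi y}{2}-\sin^2\frac{\pi x}{2}\sin^2\frac{\pi y}{2}\Big).
\]
The integrand equals $\cos\frac{\pi(x+y)}{2}\cos\frac{\pi(x-y)}{2}$, which is positive in $D$. By the implicit function theorem, near $(1,0)$ there is a continuous curve $a=a(\varepsilon)$ with $a(0)=1$ on which $\mu^o=\mu^e$, and $\mu^o<\mu^e$ for $a>a(\varepsilon)$.

\emph{Step 2: the boundary integral of the even mode.} Let $b(a,\varepsilon)$ be the integral over $\partial\Omega_{a,\varepsilon}$ of the eigenfunction that continues $\phi^e$. For $\varepsilon=0$ this eigenfunction is odd in $y$, so $b(a,0)=0$. We claim that $\partial_\varepsilon b(1,0)\ne0$.

The function $U=-\frac{2\sqrt2}{\pi}\cos\frac{\pi x}{2}\cos\frac{\pi y}{2}$ satisfies $-\Delta U=\frac{\pi^2}{2}U$ in $\R^2$. Let $\phi$ be the even eigenfunction on $\Omega_{1,\varepsilon}$. Since $\int_D\phi^eU=0$, Green's identity gives
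\begin{equation}\label{green}
\int_{\partial\Omega_{1,\varepsilon}}\phi\,\partial_\nu U\ds=\Big(\mu^e(1,\varepsilon)-\frac{\pi^2}{2}\Big)\int_{\Omega_{1,\varepsilon}}\phi U=O(\varepsilon^2).
\end{equation}
On the upper right side $y=1-(1-\varepsilon)x$ we have $\nu=\frac{1}{\sqrt2}(1-\frac\varepsilon2,1+\frac\varepsilon2)+O(\varepsilon^2)$. Hence on this side
\[
\partial_\nu U=\sin\frac{\pi(x+y)}{2}+\frac\varepsilon2\sin\frac{\pi(y-x)}{2}+O(\varepsilon^2)=1+\frac\varepsilon2\cos\pi x+O(\varepsilon^2),
\]
and $\phi=\cos^2\frac{\pi x}{2}+O(\varepsilon)$ in $L^2$. On the lower right side both $\varepsilon$ and the leading term of $\phi$ change sign. The left sides are mirror images of the right ones. So \eqref{green} becomes
\[
b(1,\varepsilon)=-2\sqrt2\,\varepsilon\int_0^1\cos\pi x\,\cos^2\frac{\pi x}{2}\,dx+O(\varepsilon^2)=-\frac{\varepsilon}{\sqrt2}+O(\varepsilon^2).
\]
This proves the claim. It follows that $b(a,\varepsilon)\ne0$ for all $(a,\varepsilon)$ near $(1,0)$ with $\varepsilon\ne0$.

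\emph{Step 3: intermediate values.} For $a>a(\varepsilon)$ we have $\mu_2=\mu^o<\mu^e$. The solution $u_c$ is even in $x$. In the class of even functions, \eqref{eq} is uniquely solvable for $0<c<\mu^e$, and the solution depends continuously on $(a,\varepsilon,c)$. Hence
\[
\rho(a,\varepsilon):=\frac{\Lambda(\Omega_{a,\varepsilon})\,|\Omega_{a,\varepsilon}|}{P^2(\Omega_{a,\varepsilon})}
\]
is finite and continuous in the region $a>a(\varepsilon)$.

Fix $a_1>1$ as close to $1$ as we wish. The rhombus $\Omega_{a_1,0}$ is not a square, so $\rho(a_1,0)>\frac12$ by Theorem \ref{classes}. Fix a small $\varepsilon\ne0$ such that $a(\varepsilon)<a_1$ and $\rho(a_1,\varepsilon)>\frac12$. Keeping only the term of $\mu^e$ in \eqref{expansion}, we get
\[
\Lambda(\Omega_{a,\varepsilon})\le\frac{P^2(\Omega_{a,\varepsilon})}{|\Omega_{a,\varepsilon}|}-\frac{\mu^o\,b^2(a,\varepsilon)}{(\mu^e-\mu^o)\,a\int_D(\phi^e)^2}.
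\]
By Steps 1 and 2, the right side tends to $-\infty$ as $a$ decreases to $a(\varepsilon)$. Thus for every $\gamma\in[0,\frac12]$ there is $a\in(a(\varepsilon),a_1)$ with $\rho(a,\varepsilon)=\gamma$. For this kite $\Lambda\ge0$, and so $\kappa_1=\mu_2$ by Lemma \ref{crit}.
\end{proof}

Two points remain unsettled. We have not classified the equality cases of \eqref{mainineq} for $n\ge3$ outside the class of polytopes. Also, the following part of Conjecture A is not touched by our counterexamples, and we have proved it only for the domains in Theorem \ref{classes}.

\begin{question}\label{open}
Does \eqref{iso} hold for every balanced convex domain in $\R^2$, with equality only for disks and squares?
\end{question}

\end{document}
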